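# On the Scalability of Emergent Synchronization in Networks of Non-Identical Clocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** *The synchronization of clocks with random natural frequencies is considered, in networks where every node has a bounded number of neighbors and can correct its rate by a bounded amount. It has been expected since the 1980s that a positive fraction of such a network can lock to one frequency in dimension three and above, and not in the plane. We prove this for every reciprocal correction rule that saturates at large offsets. The result holds for all initial conditions and for a class of frequency laws that includes the Gaussian, exponential and Cauchy laws. In dimension at least three, a coupling strength independent of the network size locks all but an arbitrarily small fraction of the nodes. Under the sign rule without jitter, these nodes eventually show exactly the same time. In the plane the largest locked fraction tends to zero at every density and coupling strength. Exact locking for periodic couplings remains open. For the noisy planar Kuramoto model we prove that the frequency spread is stretched-exponentially small in the coupling, uniformly in the network size.*

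**Keywords:** Clock skew, frequency entrainment, Kuramoto model, large network asymptotics, scalability, time synchronization, total variation.

## I. Introduction

### A. Non-Identical Clocks in Large Networks

The simplest way to synchronize a network is to let each clock speed up when its neighbors are ahead and slow down when they are behind. No node acts as a reference and no parameter is estimated. The difficulty is that different clocks have different natural frequencies.

Hu and Servetto [1] identified this as the main limitation of emergent synchronization, and left open whether such mechanisms can cope with arbitrary clock skews. Using estimation and spatial averaging instead, they obtained identical timing signals at arbitrarily distant nodes in the limit of infinite density. In this paper the density and the correction available to each node stay fixed while the network grows. We determine when a common frequency can still emerge.

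### B. Earlier Approaches and Their Limitations

*1) Oscillator Lattices:* Sakaguchi, Shinomoto and Kuramoto [2] studied the system

$$\dot\theta_x=\omega_x+K\sum_{y\sim x}\Gamma(\theta_y-\theta_x) \tag{1}$$

on a $d$-dimensional lattice, with independent frequencies $\omega_x$ and $\Gamma=\sin$. Strogatz and Mirollo [3] proved that at fixed $K$ the whole lattice cannot lock in any dimension. They also showed that a locked cluster containing a positive fraction of the nodes would have to be sponge-like. Their argument rests on $\Gamma$ being bounded and odd.

Simulations and renormalization arguments suggest that such *macroscopic* clusters exist exactly when $d\ge3$ [2]–[5]. Daido [4] argued that the critical dimension also depends on the tail of the frequency law. Rigorously, macroscopic clusters have been excluded for $d=1$. Their absence for $d=2$ and their existence for $d\ge3$ are listed as open in [7]; see also [6]. We know of no bounded odd coupling for which the predicted transition had been proved.

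*2) Saturating Couplings:* A clock that counts its cycles can tell a large lead from a large lag. Its natural coupling function then saturates instead of being periodic. De Smet and Aeyels [8] studied (1) with such couplings and characterized the clusters on a finite graph. Bürger, Zelazo and Allgöwer [9] described clustering under saturation by a convex saddle-point problem. These results concern a given finite network. They do not say whether the clusters of a large random lattice are macroscopic.

*3) Random Field Models:* The convex problem that arises is total variation regularization [10]. Its level sets are ground states of Ising models in an external field [11]. The random field Ising model is disordered for $d\le2$ [12], and is ordered for $d\ge3$ in a weak symmetric field such as a Gaussian one [13]–[15].

For Gaussian frequencies on the infinite nearest-neighbor lattice, this correspondence and [13] would give a positive density of nodes at the mean frequency. More is needed for our question. In a finite network the common frequency is random, so all level sets must be controlled at once. For a skewed law there is also no symmetry that identifies the relevant level.

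### C. Spatial Averaging of the Corrections

Our approach is to study the long-run correction $P_x=\omega_x-\Omega_x$, where $\Omega_x$ is the frequency at which node $x$ eventually runs. The field $P$ depends on the whole network, but it has two simple properties. It has mean zero, because the corrections at the two ends of a link cancel. It is also a $1$-Lipschitz function of $\omega$. Its sums therefore concentrate like sums of independent variables, and over a region of diameter $\ell$ they are of order $\ell^{d/2}$.

Suppose now that a region runs faster than its surroundings. Every link on its boundary is then saturated, so the sum of $P$ over the region is of order at least $\ell^{d-1}$. For $d\ge3$ and large $\ell$ these two facts are incompatible, whatever the frequency of the region.

The comparison of $\ell^{d/2}$ with $\ell^{d-1}$ is that of Imry and Ma [16]. Our multiscale union bound is in the spirit of Fisher, Fröhlich and Spencer [17], and Ding and Zhuang [15] combined such a bound with concentration of free energies. The new step is to apply concentration to $P$. This treats all levels together and needs no symmetry.

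### D. Main Contributions and Organization of the Paper

- For all saturating rules, we prove that a macroscopic cluster exists at some finite coupling if and only if $d\ge3$ (Theorem 2). This is the main result. It covers skewed laws and laws without a mean, so in this class power-law tails do not raise the critical dimension.
- We show that the long-run frequencies do not depend on the initial condition, on jitter, or on the delay and quantization of link measurements. Under the sign rule without jitter, the clocks of a cluster become exactly equal in finite time (Theorem 1).
- We show that the same convex problem bounds the frequency spread of the noisy planar Kuramoto model from both sides (Theorem 3). This gives approximate entrainment uniformly in the network size. It does not settle the question of exact clusters for $\Gamma=\sin$.

Section II gives the model and Section III identifies the long-run frequencies. Section IV proves the transition, Section V treats periodic couplings, and Section VI concludes. The lemmas are proved in the appendix.

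## II. System Model

### A. Network Model

Let $|x|$ denote the sup-norm of $x\in\mathbb Z^d$. Fix an integer range $R\ge1$ and an even weight function $\kappa:\mathbb Z^d\to\{0\}\cup[1,\infty)$. We assume that $\kappa$ is positive on the unit coordinate vectors and vanishes at $0$ and for $|x|>R$.

Nodes $x,y$ are linked if $\kappa(x-y)>0$, and the link $e$ between them has *capacity* $K_e=K\kappa(x-y)$. Put $D=\sum_x\kappa(x)$. Each node has at most $D$ links, of total capacity at most $DK$.

The network is $\mathbb Z^d$, a finite cube in it, or the torus $\mathbb T_L=(\mathbb Z/L\mathbb Z)^d$ with $L>8R$ and $N=L^d$ nodes. Orient each link $e=(e^-,e^+)$ arbitrarily and put $\nabla_eu=u_{e^+}-u_{e^-}$. We write $\nabla^*$ for the adjoint and $\|\cdot\|$ for the Euclidean norm. Positive constants $c,C$ may change from line to line. Unless stated otherwise they depend only on $d$ and $\kappa$.

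### B. Clock Model

The vector of clock readings satisfies

$$\theta(t)=\theta(0)+t\omega-\int_0^t\nabla^*J(s)\,ds+W(t),\qquad |J_e(t)|\le K_e. \tag{2}$$

Here $J_e$ is the correction produced by link $e$. It slows one end and speeds up the other by the same amount, so the rule is *reciprocal*. The accumulated jitter $W_x(t)$ is assumed to be $o(t)$. This holds almost surely for Brownian motion.

### C. Correction Rules

A rule is *saturating* if, along the trajectory, every link satisfies

$$K_e|\nabla_e\theta(t)|-J_e(t)\nabla_e\theta(t)=o(t). \tag{3}$$

The basic example is

$$J_e(t)=K_e\,\Gamma\big(\nabla_e\theta(t-\tau_e)+\xi_e(t)\big),$$

where $|\Gamma|\le1$, $\Gamma(\pm\infty)=\pm1$, $\tau_e$ is a fixed delay and $\xi_e(t)=o(t)$ is a measurement error. Condition (3) holds because $|z|-z\Gamma(z)=o(|z|)$. No monotonicity or continuity of $\Gamma$ is needed. This example includes (1) with $\Gamma=\tanh$. It also includes pulse-connected networks in which each node emits one pulse per cycle and neighbors compare pulse counts.

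The *sign rule* has $J_e=K_e\operatorname{sign}\nabla_e\theta$, with any value in $[-K_e,K_e]$ allowed when the two clocks agree.

We also consider the *buffer rule*, which stores only bounded quantities. Here $J_e=K_eF_e$ with $F_e\in[-1,1]$, and $\dot F_e=\nabla_e\dot\theta$ except that $F_e$ stays at $\pm1$ while it is being pushed outward. Cycles that overflow the buffer are forgotten.

### D. Frequency Laws

The $\omega_x$ are independent and identically distributed. A random variable $X$ has *Poincaré constant* $\sigma$ if $\operatorname{Var}f(X)\le\sigma^2E f'(X)^2$ for all smooth $f$. We call the frequency law *admissible* if $\operatorname{arsinh}\omega_x$ has a finite Poincaré constant.

Every log-concave law has a finite Poincaré constant [18], and is therefore admissible. So is every density lying between two multiples of $(1+|s|)^{-1-\alpha}$ with $\alpha>0$, since the density of $\operatorname{arsinh}\omega_x$ is then comparable to $e^{-\alpha|s|}$. The Cauchy law is the case $\alpha=1$.

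## III. Long-Run Frequencies

On a finite network, let $\Omega=\Omega(\omega)$ be the unique minimizer of

$$\tfrac12\|u-\omega\|^2+\sum_eK_e|\nabla_eu|. \tag{4}$$

Equivalently, there is a vector $j$ of link corrections such that

$$P:=\omega-\Omega=\nabla^*j,\qquad |j_e|\le K_e,\qquad j_e\nabla_e\Omega=K_e|\nabla_e\Omega|. \tag{5}$$

In particular $|P_x|\le DK$. On $\mathbb Z^d$ we define $\Omega$ as the limit over growing cubes, which exists by Lemma 2 below. A *cluster* is a connected component of the graph of links with $\nabla_e\Omega=0$.

**Theorem 1.** The following hold for every initial condition.

(a) For every $\omega$ and every saturating rule, $\theta_x(t)/t\to\Omega_x$ at every node.

(b) The same limit holds for the buffer rule on a finite network with $W=0$.

(c) For the sign rule on a finite network with $W=0$, and for Lebesgue-almost every $\omega$, all clocks in a cluster are equal from some finite time on. △

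For monotone couplings on finite graphs, part (a) is essentially due to [8], [9]. We include a proof because we need the more general form.

### A. Structural Properties of $\Omega$

For a set $A$ of nodes, let $K(\partial A)$ be the total capacity of the links leaving $A$.

**Lemma 1.** On a finite network:

(a) $\sum_xP_x=0$ and $\|P(\omega)-P(\omega')\|\le\|\omega-\omega'\|$.

(b) If $\omega\le\omega'$ then $\Omega(\omega)\le\Omega(\omega')$. Changing one $\omega_x$ by $s$ changes $P$ by at most $2|s|$ in $\ell^1$.

(c) For every $\lambda$,
$$\max_A\Big[\sum_{x\in A}(\omega_x-\lambda)-K(\partial A)\Big]=\sum_x(\Omega_x-\lambda)_+,$$
and both $\{\Omega>\lambda\}$ and $\{\Omega\ge\lambda\}$ attain the maximum.

(d) $\|\Omega\|\le\|\omega-\nabla^*j'\|$ whenever $|j'_e|\le K_e$ for all $e$. △

**Lemma 2.** Suppose two finite networks both contain the lattice cube $Q$ of radius $\ell\ge4R$ about $x$ as an induced subgraph, and $|\omega-\omega'|\le\eta$ on $Q$. Then
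$$|\Omega_x-\Omega'_x|\le\eta+K\varepsilon_\ell,\qquad \varepsilon_\ell=C\ell^{-1}\log\ell.\qquad\triangle$$

For a cube $\Lambda\subset\mathbb Z^d$, let $b_x$ be the total capacity of the links from $x\in\Lambda$ to the outside. Let $\Omega^\pm$ be the minimizers on $\Lambda$ with data $\omega\pm b$. By (5), the minimizer on a larger cube restricts to a minimizer on $\Lambda$ with data between $\omega-b$ and $\omega+b$. Lemma 1(b) therefore gives, for the field $\Omega$ on $\mathbb Z^d$,

$$\Omega^-\le\Omega\le\Omega^+\quad\text{on }\Lambda. \tag{6}$$

By Lemma 2, both bounds converge to $\Omega$ at each node as $\Lambda\uparrow\mathbb Z^d$.

### B. Proof of Theorem 1

For (a), work on a cube $\Lambda$ and let $j$ be associated with $\Omega^+$ by (5). For a finite network, take $\Lambda$ to be the whole network and $b=0$. The vector $u=\theta-W-t\Omega^+$ satisfies $\dot u\le-\nabla^*(J-j)$, where only links inside $\Lambda$ are counted. On each such link, (3) and (5) give

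$$\nabla u\,(J-j)=\nabla\theta\,(J-j)-\nabla W\,(J-j)+t\,\nabla\Omega^+(j-J)\ge-o(t). \tag{7}$$

Since $\nabla_e(u_+)$ equals $\nabla_eu$ times a number in $[0,1]$, we get $\frac d{dt}\|u_+\|^2\le o(t)$. Hence $\limsup\theta_x(t)/t\le\Omega^+_x$. In the same way $\liminf\theta_x(t)/t\ge\Omega^-_x$. Letting $\Lambda$ grow proves (a).

For (b), the buffer rule gives $(J_e-j_e)(\nabla_e\dot\theta-\dot F_e)\ge0$. Thus
$$\|\dot\theta-\Omega\|^2=-\langle\nabla\dot\theta-\nabla\Omega,J-j\rangle\le-\frac d{dt}\sum_e\frac{(J_e-j_e)^2}{2K_e}.$$
The left side is therefore integrable on $[0,\infty)$, which proves (b).

For (c), we first show that for almost every $\omega$ one can choose $j$ in (5) with $|j_e|<K_e$ whenever $\nabla_e\Omega=0$. By Lemma 1(d), $P$ is the projection of $\omega$ on the polytope $\{\nabla^*j':|j'_e|\le K_e\}$. Let $\mathcal F$ be the face containing $P$ in its relative interior. Except for $\omega$ in finitely many lower-dimensional sets, $\Omega$ lies in the relative interior of the normal cone of $\mathcal F$. Then $\mathcal F$ is the face exposed by $\Omega$. This face is the image under $\nabla^*$ of the box of feasible $j'$ with $j'_e\nabla_e\Omega=K_e|\nabla_e\Omega|$. A linear map sends the relative interior of a convex set onto that of its image, so the required $j$ exists.

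For the sign rule with $W=0$, the left side of (7) is nonnegative, so $u=\theta-t\Omega$ is bounded. Every link between two clusters therefore has $J_e=j_e$ eventually. After that time, on a cluster where $u$ has mean $\bar u$,
$$\tfrac12\tfrac d{dt}\|u-\bar u\|^2\le-\sum_e(K_e-|j_e|)|\nabla_eu|\le-c_\omega\|u-\bar u\|$$
for some $c_\omega>0$. So $u$, and hence $\theta$, becomes constant on the cluster in finite time. △

## IV. The Entrainment Transition

Let $r_L$ be the fraction of the nodes of $\mathbb T_L$ that belong to the largest cluster. By Theorem 1, it is the same for all saturating rules and all initial conditions.

**Theorem 2.** Let the frequency law have a density.

(a) If $d\ge3$ and the law is admissible, then
$$\liminf_{L\to\infty}E(r_L)\ge1-\epsilon(K),\qquad\text{where }\epsilon(K)\to0\text{ as }K\to\infty.$$
For large $K$, the network $\mathbb Z^d$ almost surely has an infinite cluster of lower density at least $1-\epsilon(K)$. If $\omega_x$ itself has Poincaré constant $\sigma$, one can take $\epsilon(K)=Ce^{-cK/\sigma}$.

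(b) If $d\le2$, then $E(r_L)\to0$ for every $K$ and $\kappa$. On $\mathbb Z^d$, the law of $\Omega_0$ has no atom.

(c) In every dimension, $E(r_L)\to0$ if $K$ is small enough. △

A node with $|\omega_x-\lambda|>DK$ cannot run at frequency $\lambda$. For an unbounded law, the cluster in (a) therefore has holes of positive density, as predicted in [3].

### A. The Load Carried by a Boundary

In this subsection and the next, $d\ge3$. Identify $\mathbb T_L$ with $\{0,\dots,L-1\}^d$ and put $k_*=\lceil\log_2L\rceil$. Halve each coordinate interval $k_*$ times, as evenly as possible, and discard empty sets. This gives nested partitions into *blocks* of levels $k=0,\dots,k_*$. A level-$k$ block has sides between $2^{k-1}$ and $2^k$, and level-$0$ blocks are single nodes. The *parent* of a block is the block of the next level that contains it.

For a level-$k$ block $B$, put
$$Y_B=2^{-kd/2}\Big|\sum_{x\in B}P_x\Big|.$$
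Let $y_k(x)$ be the largest $Y_B$ over the level-$k$ blocks whose parent contains $x$. Define the *load* at $x$ by
$$h(x)=2^{2d+1}\sum_{k<k_*}2^{-k/2}y_k(x).$$

**Lemma 3.** Every function $u$ on $\mathbb T_L$ satisfies $|\langle u,P\rangle|\le\sum_eh(e^-)|\nabla_eu|$. △

Next we show that the load is small. Fix $\delta=2^{-3d-9}/D$. We say that *condition $\mathcal C(\beta)$* holds if, for all $k\ge0$, all $m\ge1$ and every family $\mathcal B$ of at most $m$ distinct level-$k$ blocks,

$$\Pr\Big\{\sum_{B\in\mathcal B}Y_B\ge\delta K2^{k/4}m\Big\}\le\exp(-\beta2^{k/4}m). \tag{8}$$

Write $[s]_M$ for $s$ clipped to $[-M,M]$.

**Lemma 4.** (a) If $\omega_x$ has Poincaré constant $\sigma$ and $K\ge C\sigma$, then $\mathcal C(cK/\sigma)$ holds.

(b) Let $\tilde\omega=[\omega]_{(D+1)K}$ and $\tilde\Omega=\Omega(\tilde\omega)$. Then $[\tilde\Omega]_K=[\Omega]_K$. If the law is admissible and $\beta$ is given, then for all large $K$ and $L$ the frequencies $\tilde\omega$ satisfy $\mathcal C(\beta)$, and $\Pr\{|\tilde\Omega_x|\ge K\}\le1/\beta$. △

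A set is *$R$-connected* if any two of its points are joined within it by steps of length at most $R$. Let $H(x,n)$ be the event that some $R$-connected set $\gamma\ni x$ has
$$|\gamma|\le n\qquad\text{and}\qquad\sum_{z\in\gamma}h(z)\ge\frac{Kn}{6D}.$$

**Lemma 5.** There is a constant $\beta_0\ge1$ such that $\mathcal C(\beta)$ with $\beta\ge\beta_0$ implies
$$\Pr\{H(x,n)\}\le\exp\big(-\beta n^{1/(4d)}/4\big).\qquad\triangle$$

Finally we need a geometric fact. For a function $g$, let $S(g)$ be the set of endpoints of links with $\nabla_eg\ne0$. Its $R$-connected components are the *pieces* of $g$. A piece is *small* if it lies in a cube of radius at most $L/4$, and *large* otherwise.

**Lemma 6.** Let a piece $\gamma$ of $g$ lie in a cube $Q$ of radius at most $L/4$. There is a function $g_\gamma$, vanishing outside $Q$, whose gradient equals $\nabla g$ on links with both ends in $\gamma$ and is zero on all other links. The same holds on $\mathbb Z^d$ for every finite cube $Q$. △

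### B. Proof of Theorem 2(a)

Assume first that $\mathcal C(\beta)$ holds with $\beta\ge\beta_0$. A *contour* is a piece of $g=\mathbf 1\{\Omega>\lambda\}$ for any real $\lambda$. Call a set $\gamma$ *heavy* if $\sum_\gamma h\ge K|\gamma|/(2D)$.

*1) Contours are heavy:* On a link with $\nabla_eg\ne0$, (5) gives $j_e\nabla_eg=K_e\ge K$. A contour $\gamma$ contains at least $|\gamma|/2$ such links. If $\gamma$ is small, Lemmas 6 and 3 give
$$\frac{K|\gamma|}2\le\langle\nabla g_\gamma,j\rangle=\langle g_\gamma,P\rangle\le D\sum_{z\in\gamma}h(z).$$
So every small contour is heavy.

Now apply the same computation to $g-\sum_{\gamma\text{ small}}g_\gamma$. It shows that the union of the large pieces of $g$ is heavy. If $g$ has a large piece, it thus has a heavy one, which contains at least $L/(4R)$ nodes.

Let $H_*$ be the union of the events $H(x,n)$ over all $x$ and all $n\ge L/(4R)$. Outside $H_*$, every contour at every level is small and heavy.

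*2) Contours do not form long chains:* Put $S=S(\Omega)$, which is the union of all contours. For $x\in S$, let $\operatorname{rad}(x)\ge1$ be the largest distance from $x$ to a point of the same piece of $\Omega$. Put $\operatorname{rad}(x)=0$ for $x\notin S$. Suppose that $H_*$ fails and $\operatorname{rad}(x)\ge r\ge1$.

List all contours in order of decreasing size, and keep each one that is disjoint from those already kept. Every contour meets a kept contour that is at least as large. Each $z\in S$ can therefore be labeled by a kept contour $\gamma$ to which it is joined by an $R$-connected path that adds at most $|\gamma|$ nodes.

Follow a path in $S$, with steps of length at most $R$, from $x$ to a point at distance at least $r$. Erase loops from its sequence of labels. This leaves distinct kept contours $\gamma_1,\dots,\gamma_p$. The first and last label the ends of the path, and consecutive ones label two nodes at distance at most $R$.

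Attach to each $\gamma_i$ the two joining paths that this requires. We obtain an $R$-connected set that contains both ends and has at most $n=3\sum_i|\gamma_i|$ nodes. The $\gamma_i$ are disjoint and heavy, so the load of this set is at least $Kn/(6D)$. Thus $H(x,n)$ occurs for some $n\ge r/R$.

Sum the bound of Lemma 5 over these $n$ and add $\Pr(H_*)$. Since $\operatorname{rad}(x)\le L$, we get

$$\Pr\{\operatorname{rad}(x)\ge r\}\le C\exp\big(-c\beta r^{1/(4d)}\big),\qquad r\ge1, \tag{9}$$

uniformly in $L$.

*3) The remaining nodes form one cluster:* Let $U$ be the union, over $x\in S$, of the cubes of radius $\operatorname{rad}(x)$ about $x$. Summing (9) over $x$ gives $\Pr\{z\in U\}\le Ce^{-c\beta}$ for each $z$. It also shows that $\max_x\operatorname{rad}(x)\le L/4$ with probability tending to one.

On the latter event, let $g$ be the indicator of any cluster. Every link leaving a cluster has $\nabla_e\Omega\ne0$, so each piece of $g$ lies in a piece of $\Omega$. By Lemma 6, $g$ is a constant plus a sum of functions that vanish outside $U$. Hence all nodes outside $U$ belong to one cluster, and
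$$\liminf_{L\to\infty}E(r_L)\ge1-Ce^{-c\beta}.$$

*4) The infinite lattice:* Build the tori from the frequencies in growing cubes of $\mathbb Z^d$. By Lemma 2, their minimizers converge pointwise to $\Omega$. On $\mathbb Z^d$, the event $\operatorname{rad}(x)\ge r$ is witnessed by finitely many links with $\nabla_e\Omega\ne0$. It therefore holds on all large tori as well, and Fatou's lemma extends (9) to $\mathbb Z^d$.

All pieces are thus finite. The argument of step 3, applied along a finite path, puts any two nodes outside $U$ in the same cluster. By the ergodic theorem, the complement of $U$ has density at least $1-Ce^{-c\beta}$.

*5) Conclusion:* If $\omega_x$ has Poincaré constant $\sigma$, Lemma 4(a) lets us take $\beta=cK/\sigma$. For a general admissible law, apply steps 1–4 to $\tilde\omega$. By Lemma 4(b), every cluster of $\tilde\Omega$ with frequency in $(-K,K)$ is a cluster of $\Omega$. For large $K$ this gives
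$$\liminf_{L\to\infty}E(r_L)\ge1-Ce^{-c\beta}-1/\beta.$$
On $\mathbb Z^d$, the identity $[\tilde\Omega]_K=[\Omega]_K$ persists in the limit, and Lemma 2 shows that $\Pr\{|\tilde\Omega_0|\ge K\}\to0$ as $K\to\infty$. So the same conclusion holds there. Since $\beta$ is arbitrary, (a) follows. △

### C. Proof of Theorem 2(b) and (c)

For (b) we adapt the argument of Aizenman and Wehr [12], using a uniform shift of the field as in [19].

Write $\omega_x=\varphi(g_x)$, where the $g_x$ are independent standard Gaussians and $\varphi$ is nondecreasing. The image under $\varphi$ of $\{\varphi'=0\}$ has Lebesgue measure zero. Since $\omega_x$ has a density, $\varphi'(g_x)>0$ almost surely.

Suppose that $\Pr\{\Omega_0=\lambda\}>0$ on $\mathbb Z^d$. On a cube $\Lambda$ of side $\ell$, put
$$M^\pm=\sum_{x\in\Lambda}(\Omega_x^\pm-\lambda)_+,\qquad A^+=\{\Omega^+\ge\lambda\},\qquad A^-=\{\Omega^->\lambda\}.$$
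By Lemma 1(c), $M^\pm$ is a convex nondecreasing function of $\omega$ with subgradient $\mathbf 1_{A^\pm}$, and

$$0\le M^+-M^-\le2\sum_xb_x\le CK\ell^{d-1}. \tag{10}$$

Since $A^-\subset A^+$, the difference $M^+-M^-$ is nondecreasing in each $\omega_x$.

Shift all $g_x$ in $\Lambda$ by $s$. For almost every $s$, the derivative of $M^+-M^-$ in $s$ is $X(g+s)$, where
$$X(g)=\sum_{x\in A^+\setminus A^-}\varphi'(g_x).$$
By (6), $A^+\setminus A^-$ contains every $x\in\Lambda$ with $\Omega_x=\lambda$. The ergodic theorem therefore gives $q>0$ such that $\Pr\{X(g)<q\ell^d\}\to0$ as $\ell\to\infty$.

Fix $a>0$. For $0\le s\le a\ell^{-d/2}$, the likelihood ratio of $g+s$ to $g$ has second moment at most $e^{a^2}$. By the Cauchy–Schwarz inequality, $\Pr\{X(g+s)<q\ell^d\}\to0$ uniformly in such $s$. Integrate over $s$, take expectations and use (10). This gives
$$(1-o(1))\,aq\,\ell^{d/2}\le CK\ell^{d-1}.$$
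For $d\le2$ and large $a$ this is impossible. So $\Omega_0$ has no atom.

By Lemma 2, the torus frequency at $x$ is within $K\varepsilon_\ell$ of a function of the $\omega_y$ with $|y-x|\le\ell$. These functions are independent for distant nodes. Also $r_L^2$ is at most the fraction of pairs of nodes with equal frequencies. If $\Omega_0'$ is an independent copy of $\Omega_0$, it follows that
$$\limsup_{L\to\infty}E(r_L^2)\le\Pr\{|\Omega_0-\Omega_0'|\le4K\varepsilon_\ell\}.$$
The right side tends to zero as $\ell\to\infty$, which proves (b).

For (c), the natural frequencies of two nodes in one cluster differ by at most $2DK$. A given self-avoiding path of $n$ links therefore lies in a cluster with probability at most $p^n$, where $p=\sup_s\Pr\{|\omega_0-s|\le2DK\}$. For small $K$ we have $Dp<1$, and the expected size of the cluster of a node is bounded. △

## V. Synchronization with Periodic Coupling

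We now consider oscillators that know their phases only modulo $2\pi$. Let $\mathbb T_L$ have nearest-neighbor links, let $\Gamma$ be smooth, odd and $2\pi$-periodic with $|\Gamma|\le1$, and let

$$d\theta_x=\Big(\omega_x+K\sum_{y\sim x}\Gamma(\theta_y-\theta_x)\Big)dt+\sqrt{2T}\,dB_x. \tag{11}$$

Here $T>0$ and the $B_x$ are independent Brownian motions. The phases form an elliptic diffusion on a compact torus, with a unique smooth positive stationary density $\rho$. Hence $\theta(t)/t$ converges almost surely to a vector $\nu$ that does not depend on the initial condition.

In a rotating frame we may assume $\sum_x\omega_x=0$. Then $N^{-1}\|\nu\|^2$ is the variance of the long-run frequencies across the network. Write $\Omega[K']$ for the minimizer of (4) with all capacities equal to $K'$. In this section constants may depend on $\Gamma$.

**Theorem 3.** Suppose that $d=2$ and $\Gamma=\sin$, or that $d\ge2$ and $\Gamma'(\pi)+(2d-1)\max\Gamma'<0$. For every $\omega$ with sum zero and every $K\ge T$,

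$$\|\Omega[K]\|\le\|\nu\|\le2\big\|\Omega[c\sqrt{KT}]\big\|+CTe^{-cK/T}\sqrt N. \tag{12}$$

For independent Gaussian frequencies with their sample mean removed,
$$N^{-1}E\|\nu\|^2\le C'e^{-c'\sqrt K},$$
where $c',C'$ depend also on $T$ and on the variance of the frequencies, but not on $L$. △

### A. The Cost of a Phase Slip

Two neighbors can have different frequencies only if their phase difference keeps passing through $\pi$. The next two lemmas show that such states are unstable, and that the system can spend time near them only by dissipating energy.

By rescaling time, take $T=1$. Let $\mathcal E(\theta)=\sum_eV(\nabla_e\theta)$, where $V'=\Gamma$, and define the velocity of the stationary probability current,
$$v=\omega-K\operatorname{grad}\mathcal E-\operatorname{grad}\log\rho.$$
Stationarity means that

$$E_\rho\langle v,\operatorname{grad}f\rangle=0\quad\text{for every smooth periodic }f. \tag{13}$$

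**Lemma 7.** There are constants $a,c>0$ and, for each link $e$, a vector $w_e$ with entries bounded by $4$ and supported within distance one of $e$, with the following property. If $\nabla_e\theta$ is within $a$ of $\pi$ modulo $2\pi$, then
$$\frac{d^2}{dt^2}\mathcal E(\theta+tw_e)\le-c\qquad\text{for }|t|\le a.\qquad\triangle$$

**Lemma 8.** Let $Z_e$ be the set of $\theta$ for which $\nabla_e\theta$ is within $a$ of $\pi$ modulo $2\pi$. Then
$$\rho(Z_e)\le\frac CK E_\rho\langle v,w_e\rangle^2+Ce^{-cK}.\qquad\triangle$$

### B. Proof of Theorem 3

We have $\nu=E_\rho v=\omega-\nabla^*\big(KE_\rho\Gamma(\nabla\theta)\big)$. The lower bound in (12) is therefore Lemma 1(d).

Put $\Pi=E_\rho\|v\|^2$. Taking $f=K\mathcal E+\log\rho$ in (13) gives
$$\|\nu\|^2\le\Pi=\langle\omega,\nu\rangle.$$
Let $\chi$ be a smooth periodic function of mean one, supported within $a$ of $\pi$. Since $\chi-1$ has a periodic primitive, (13) gives
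$$\nabla_e\nu=E_\rho\big[\chi(\nabla_e\theta)\nabla_ev\big].$$
By the Cauchy–Schwarz inequality and Lemma 8,
$$\sum_e|\nabla_e\nu|\le C\Big(\sum_e\rho(Z_e)\Big)^{1/2}\Pi^{1/2}\le\frac{C_1\Pi}{\sqrt K}+Ce^{-cK}\sqrt{N\Pi}.$$
Take $K'=\sqrt K/(2C_1)$ and write $\omega=\Omega[K']+\nabla^*j$ with $|j_e|\le K'$. Then
$$\Pi=\langle\Omega[K'],\nu\rangle+\langle j,\nabla\nu\rangle\le\|\Omega[K']\|\sqrt\Pi+\frac\Pi2+C\sqrt K e^{-cK}\sqrt{N\Pi}.$$
Solving for $\sqrt\Pi$ and restoring $T$ proves (12).

For Gaussian frequencies it remains to show that $E\|\Omega[K']\|^2\le C'Ne^{-c'K'}$ for $K'\ge1$. Let $\mu=e^{-K'}$, $\phi=(\mu+\nabla^*\nabla)^{-1}\omega$ and $j'=[\nabla\phi]_{K'}$. Lemma 1(d) gives
$$\|\Omega[K']\|\le\|\mu\phi\|+C\|\nabla\phi-j'\|.$$
For $d\ge2$, the operator $\nabla^*\nabla$ has at most $CNs$ eigenvalues in $(0,s]$. Hence $E\|\mu\phi\|^2\le C'N\mu$, and each $\nabla_e\phi$ is a centered Gaussian of variance at most $C'\log(1/\mu)=C'K'$. Thus $E(\nabla_e\phi-j'_e)^2\le C'e^{-c'K'}$, which completes the proof. △

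## VI. Conclusions

### A. The Scalability Problem Revisited

Emergent synchronization does not require infinite density or a bound on the clock skews. In dimension at least three, a fixed number of neighbors and a fixed correction range lock almost all nodes of an arbitrarily large network. Under the sign rule without jitter, Theorems 1(c) and 2(a) show that these nodes eventually display the same time, however many hops separate them.

In the plane, no finite density or coupling strength gives a macroscopic cluster under a saturating reciprocal rule. A planar protocol that scales must leave this class, for instance by estimating skews or by giving up reciprocity.

### B. Future Work

The main open problem is exact macroscopic locking for $\Gamma=\sin$. Our proof uses the fact that a slipping link carries a constant correction, which fails for periodic couplings. We have also not shown that the transition in Theorem 2 occurs at a single value of $K$, or that the upper bound of Theorem 3 has a counterpart without noise.

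## Appendix

**Proof of Lemma 1.** If $(\Omega,j)$ and $(\Omega',j')$ satisfy (5), then on every link

$$(\nabla_e\Omega-\nabla_e\Omega')(j_e-j'_e)\ge0. \tag{14}$$

Summing gives $\langle\Omega-\Omega',P-P'\rangle\ge0$, and hence $\|P-P'\|\le\|\omega-\omega'\|$. Also $P=\nabla^*j$ has sum zero. This proves (a).

For (b), let $A=\{\Omega>\Omega'\}$. On a link leaving $A$, the number $\nabla_e\mathbf 1_A$ has the sign of $\nabla_e(\Omega-\Omega')\ne0$. By (14),
$$\sum_A(\Omega-\Omega')=\sum_A(\omega-\omega')-\langle\nabla\mathbf 1_A,j-j'\rangle\le0,$$
so $A$ is empty. Raising one $\omega_x$ by $s$ therefore raises $\Omega$ by a nonnegative vector of sum $s$. This gives the $\ell^1$ bound.

For (c), write $\sum_A(\omega-\lambda)=\sum_A(\Omega-\lambda)+\langle\nabla\mathbf 1_A,j\rangle$. The last term is at most $K(\partial A)$, with equality for the two level sets.

For (d), use $\langle\Omega,\omega-\nabla^*j'\rangle=\|\Omega\|^2+\langle\nabla\Omega,j-j'\rangle\ge\|\Omega\|^2$. △

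**Proof of Lemma 2.** Suppose $\Omega_x-\Omega'_x>\eta+s$ with $s>0$. Let $A=\{y\in Q:\Omega_y-\Omega'_y>\eta+s\}$, and let $A_r$ be its part within distance $r$ of $x$. For $R\le r\le\ell-R$, summing (5) over $A_r$ gives
$$s|A_r|\le-\langle\nabla\mathbf 1_{A_r},j-j'\rangle.$$
By (14), links from $A_r$ to the complement of $A$ contribute at most zero to the right side. All other contributing links have an end in $A_r\setminus A_{r-R}$. Hence $s|A_r|\le2DK(|A_r|-|A_{r-R}|)$, so
$$|A_{r-R}|\le e^{-s/(2DK)}|A_r|.$$
Iterating $n=\lfloor\ell/R\rfloor-1$ times gives $1\le e^{-ns/(2DK)}(2\ell+1)^d$. This bounds $s$ as required. The other direction is symmetric. △

**Proof of Lemma 3.** Let $\bar u_B$ be the mean of $u$ on $B$, and let $B'$ be the parent of $B$. Since $P$ has sum zero, telescoping gives
$$\langle u,P\rangle=\sum_{k<k_*}\ \sum_{B\text{ of level }k}(\bar u_B-\bar u_{B'})\sum_{x\in B}P_x.$$
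Averaging one coordinate at a time shows that $\sum_{B'}|u-\bar u_{B'}|\le2^{k+1}\sum_{e\subset B'}|\nabla_eu|$. Since $|B|\ge2^{(k-1)d}$, the term belonging to $B$ is at most
$$2^{d+1}\,2^{k(1-d/2)}\,Y_B\sum_{e\subset B'}|\nabla_eu|$$
in absolute value. A parent has at most $2^d$ children, and $1-d/2\le-1/2$ because $d\ge3$. △

**Proof of Lemma 4.** We use the following theorem of Bobkov and Ledoux [20]. Let $f$ be a function of independent identically distributed variables with Poincaré constant $\sigma$. Suppose $f$ is $a_2$-Lipschitz in the Euclidean norm and $a_1$-Lipschitz in each coordinate. Then, with a universal constant $c$,

$$\Pr\{f\ge Ef+t\}\le\exp\Big(-c\min\Big\{\frac t{\sigma a_1},\frac{t^2}{\sigma^2a_2^2}\Big\}\Big). \tag{15}$$

For each choice of signs, let
$$f=2^{-kd/2}\sum_{B\in\mathcal B}\pm\sum_{x\in B}P_x.$$
By translation invariance, $E(P_x)$ does not depend on $x$. Since $\sum_xP_x=0$, it follows that $Ef=0$. Lemma 1 gives $a_2=\sqrt m$ and $a_1=2^{1-kd/2}$. Take $t=\delta K2^{k/4}m$ in (15) and sum over the at most $2^m$ choices of signs. This proves (a).

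For the identity in (b), put $G=[\Omega]_K$ and $\tilde G=[\tilde\Omega]_K$. Since $j_e\nabla_eG=K_e|\nabla_eG|$, and likewise for $\tilde G$, we have $\langle G-\tilde G,P-\tilde P\rangle\ge0$. At a node with $\omega_x\ne\tilde\omega_x$, the bounds $|P_x|,|\tilde P_x|\le DK$ force $G_x=\tilde G_x=\pm K$. At every other node, $P-\tilde P=\tilde\Omega-\Omega$. Therefore
$$\|G-\tilde G\|^2\le\langle G-\tilde G,\Omega-\tilde\Omega\rangle\le0.$$

It remains to prove the two probability bounds for $\tilde\omega$. Constants may now depend on the law. For $K\ge1$, $\tilde\omega_x$ is a $CK$-Lipschitz function of $\operatorname{arsinh}\omega_x$. Applying (15) to the latter variables bounds the left side of (8) by $2^m\exp(-c2^{k/2}m)$. This proves (8) for all $k\ge k_0$, where $k_0$ depends on $\beta$ but not on $K$.

For $k<k_0$, put $\eta=\delta2^{-k_0d/2}/2$ and choose $\ell$ with $\varepsilon_\ell\le\eta/3$. Call a block *quiet* if $|\omega_y|\le\eta K/3$ for all $y$ within distance $\ell$ of it. Comparing with zero data in Lemma 2 gives $|\tilde\Omega_x|\le2\eta K/3<K$ and $|\tilde P_x|\le\eta K$ on a quiet block.

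A quiet block thus has $Y_B\le\delta K/2$, while every block of level below $k_0$ has $Y_B\le2^{k_0d/2}DK$. The event in (8) therefore requires at least $\eta m/D$ blocks that are not quiet. At least a fraction $1/M$ of these have disjoint $\ell$-neighborhoods, where $M$ does not depend on $K$.

A block of level below $k_0$ fails to be quiet with probability at most $p(K)$, where $p(K)\to0$. So the left side of (8) is at most $2^mp(K)^{\eta m/(DM)}$, which proves (8) for large $K$. Also $\Pr\{|\tilde\Omega_x|\ge K\}\le p(K)$. △

**Proof of Lemma 5.** Let $\gamma\ni x$ be $R$-connected with $|\gamma|\le n$, and put $m=m_k=\lceil n2^{-kd}\rceil$. The function $y_k$ is constant on each level-$(k+1)$ block. Such a block contains at most $\min\{n,2^{(k+1)d}\}\le2^{d+1}n/m$ points of $\gamma$.

Among these blocks meeting $\gamma$, take the $m$ with the largest values of $y_k$, or all of them if there are fewer. Let $\Sigma_k$ be the sum of their values. Every remaining value is at most $\Sigma_k/m$, so
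$$\sum_{z\in\gamma}y_k(z)\le2^{d+2}\frac nm\Sigma_k.$$
If $\Sigma_k<\delta K2^{k/4}m_k$ for all $k$, then
$$\sum_\gamma h\le2^{3d+3}\delta Kn\sum_k2^{-k/4}<\frac{Kn}{6D}.$$
So on $H(x,n)$, the event in (8) occurs for some $k$ and some family of at most $m_k$ level-$k$ blocks whose parents meet such a set $\gamma$.

We count these families. A walk from $x$, with at most $2n$ steps of length at most $R$, visits all of $\gamma$. A family is specified by $m$ points in order along this walk, with repetitions allowed, and a choice of one child block for each point. The increments between the points form a vector in $\mathbb Z^{dm}$ of $\ell^1$ norm at most $2dRn$. The number of families is thus at most
$$4^{dm}\binom{2dRn+dm}{dm}\le e^{C(k+1)m}.$$
For large $\beta_0$, (8) gives $\Pr\{H(x,n)\}\le\sum_k\exp(-\beta2^{k/4}m_k/2)$. The claim follows from $2^{k/4}m_k\ge\max\{2^{k/4},n^{1/(4d)}\}$. △

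**Proof of Lemma 6.** Since $L>8R$, the $R$-neighborhood of $Q$ can be identified with a cube in $\mathbb Z^d$. Let $\alpha_e=\nabla_eg$ on links with both ends in $\gamma$, and let $\alpha_e=0$ on all other links of $\mathbb Z^d$.

The cycles of the network are generated by unit squares and by single links closed with a shortest nearest-neighbor path. Each of these cycles has diameter at most $R$. If such a cycle contains a link with $\alpha_e\ne0$, then all its links with $\nabla_eg\ne0$ lie in $\gamma$. So $\alpha$ sums to zero around it.

Hence $\alpha$ is the gradient of a function $g_\gamma$. The complement of $Q$ is connected and $\alpha$ vanishes there, so we can take $g_\gamma=0$ outside $Q$. △

**Proof of Lemma 7.** The second derivative is $\sum_f\Gamma'(\nabla_f(\theta+tw))(\nabla_fw)^2$. By uniform continuity, it suffices to bound it by a negative constant when $t=0$ and $\nabla_e\theta=\pi$. Under the second hypothesis of Theorem 3, let $w$ be the indicator of one end of $e$.

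Now let $d=2$ and $\Gamma=\sin$. Put $w=\pm4$ at $e^\pm$, put $w=\pm1$ at the three other neighbors of $e^\pm$, and put $w=0$ elsewhere. Then $(\nabla_fw)^2$ equals $64$ on $e$. It equals $9$ on the six links adjacent to $e$, and $4$ on the two links opposite $e$ in a unit square. It equals $1$ on fourteen further links. The weights other than that of $e$ sum to $76$.

In each of the two unit squares containing $e$, the other three oriented phase differences are $s$, $\pi-s-s'$ and $s'$ modulo $2\pi$, with weights $9,4,9$. We use the inequality
$$1-\cos(s+s')\le2(1-\cos s)+2(1-\cos s').$$
It gives
$$9(1-\cos s)+4\big(1+\cos(s+s')\big)+9(1-\cos s')\ge8.$$
Therefore $\sum_f\cos(\nabla_f\theta)(\nabla_fw)^2\le-64+76-2\cdot8=-4$. △

**Proof of Lemma 8.** Fix $\theta\in Z_e$. Put $\Psi(t)=K\mathcal E(\theta+tw)-t\langle\omega,w\rangle$, where $w=\pm w_e$ is chosen so that $\Psi'(0)\le0$. By Lemma 7, $\Psi(t)-\Psi(0)\le-cKt^2$ on $[0,a]$.

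By the definition of $v$, the function $\psi(t)=\sqrt{\rho(\theta+tw)}$ satisfies
$$(\psi e^{\Psi/2})'=-\tfrac12\langle v,w\rangle\,\psi e^{\Psi/2}.$$
Integrate from $0$ to $a$, square, and apply the Cauchy–Schwarz inequality. This gives
$$\rho(\theta)\le2e^{-cK}\rho(\theta+aw)+\frac C{\sqrt K}\int_0^a\big(\langle v,w\rangle^2\rho\big)(\theta+tw)\,e^{-cKt^2}dt.$$
Bound the right side by its sum over both choices of sign, and integrate over $\theta\in Z_e$. Lebesgue measure on the torus of phases is translation invariant, and $\int_0^\infty e^{-cKt^2}dt\le C/\sqrt K$. The lemma follows. △
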